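\documentclass[rmp,aps,floats,floatfix,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{times}

\bibpunct{[}{]}{,}{n}{}{,}

\newcommand{\dd}{\textrm{d}}
\newcommand{\ee}{\text{e}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bs}{\widehat{\boldsymbol \sigma}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title{\textrm{Dynamical phase transition in the collisional
statistics of a low density fluid}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We consider the number of collisions undergone by a tagged sphere of
  arbitrary mass in a dilute hard sphere gas at equilibrium.
  Trajectories with few collisions have been held to follow a Poisson
  law with a renormalized rate. We prove that they do not. In
  dimension $d\geq3$ the cumulant generating function has a {\em
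  dynamical phase transition}: it is constant beyond a critical point,
  which we locate exactly, and it leaves that constant through an
  essential singularity, which we compute. For hard discs the
  transition is pushed to infinity. We deduce the left edge of the
  large deviation function, and obtain the long time behavior of the
  probability of any given number of collisions. For equal masses the
  variance is found exactly, and its existing approximations are shown
  to be strict lower bounds.
\end{abstract}

\maketitle

This paper deals with two questions about a tagged particle in a
dilute hard sphere gas at equilibrium. How likely is the particle to
collide much less often than it does on average? In particular, how
does the probability $P(\cN,t)$ of exactly $\cN$ collisions decay with
the observation time $t$? The first question is governed by the
cumulant generating function and its Legendre transform,
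\begin{equation}
\begin{split}
\mu(\lambda)&=\lim_{t\to\infty}t^{-1}\ln\langle \ee^{-\lambda\cN}\rangle ,\\
\Pi(n)&=\inf_\lambda\,[\mu(\lambda)+\lambda n] ,
\end{split}
\label{eq:def}
\end{equation}
the latter being the large deviation function of $n=\cN/t$. We shall
find that the answers involve a phase transition, which can be located
exactly. The framework is the linear Boltzmann equation, so that the
low density limit \cite{BLLS} is taken before the long time limit. No
other approximation is made.

Visco, van Wijland and Trizac \cite{VWT1,VWT2} showed that $\cN$ is
not a Poisson variable, because the collision rate $r$ grows with the
velocity. We choose the unit of time so that a particle at rest has
$r=1$; for a tagged particle identical to the others, the mean
collision frequency is then $\omega=\sqrt2$. These authors treated
typical fluctuations with a Gaussian ansatz and its first Sonine
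correction, which still serve as the benchmark \cite{HR}. For rare
trajectories, an expansion in $z=\ee^{-\lambda}$ led them to a Poisson
law of rate $\omega/\sqrt2=1$ in every dimension:
\begin{equation}
\mu=-1+z+\cO(z^2),\qquad P(\cN,t)\sim \ee^{-t}\,\frac{t^\cN}{\cN!}
\label{eq:old}
\end{equation}
for $z\ll1$ and $\cN\ll t$. The limit $\mu(\infty)=-1$ is correct, but
the dependence on $z$ and on $\cN$ is not.

We will prove the following, for any ratio $M>0$ of the mass of the
tagged particle to that of a gas particle. If $d\geq3$, then
\begin{equation}
\mu(\lambda)=-1\quad\Longleftrightarrow\quad
\lambda\geq\lambda_c=\ln\frac{2d\,(1+M)^2}{d-2}.
\label{eq:lc}
\end{equation}
For identical spheres in three dimensions, $\lambda_c=\ln24$. Below
$\lambda_c$ the function $\mu$ is analytic, and as
$\lambda\to\lambda_c^-$
\begin{equation}
\mu(\lambda)+1=\exp\left[-\frac{4\pi}{(d-2)\sqrt{\lambda_c-\lambda}}
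+\cO(1)\right].
\label{eq:ess}
\end{equation}
If $d=2$, $\mu$ is analytic everywhere, and as $\lambda\to\infty$
\begin{equation}
\mu(\lambda)+1\sim C_M\exp\left[-\frac{2\,\ee^{\lambda}}{(1+M)^2}\right],
\label{eq:d2}
\end{equation}
with $C_M$ given in Eq.~(\ref{eq:CM}). Finally, with $c=(1+M)^2/4$, at
fixed $\cN$ and for $t\to\infty$,
\begin{multline}
P(\cN,t)\sim\left(\frac{Md}{t}\right)^{d/2}\ee^{-t}\\
\times\begin{cases}
(2cd\ln t)^\cN/\cN! & (d\geq3),\\[2pt]
(\cN+1)\,(2c\ln t)^\cN & (d=2).
\end{cases}
\label{eq:fixedN}
\end{multline}
From Eq.~(\ref{eq:d2}) on, $\sim$ means that the ratio of the two
sides tends to 1. The constants in $\cO$ may depend on $d$, $M$ and
$\cN$. For $M=1$ we also obtain the exact variance of $\cN$, and a
closed form for $\mu$ at $d\to\infty$.

Dynamical transitions are known for the occupation time of a Brownian
particle \cite{NT,KKA,BSS}, and for the total number of collisions in
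the Kac model with infinitely many particles \cite{BBBH}. The closest
antecedent of the present one lies in neutron thermalization. There,
for $d=3$ and $z=1$, the relaxation rates were found to accumulate at
the minimum of $r$, owing to the form of the collision operator at low
velocity \cite{CMW,KC}. The same mechanism is at work here, and for
$d=3$ the combination $6(1+M)^2$ is implicit in that analysis. A low
velocity argument, however, only shows that $\mu>-1$ when
$\lambda<\lambda_c$. It cannot exclude an eigenfunction living at
thermal velocities for larger $\lambda$. The main step below is a
sharp inequality of Hardy type for the complete collision operator,
which excludes it for all $d\geq3$ and all $M$.

We first reduce the problem to one variable. The gas particles have
unit mass and temperature. In a collision along the unit vector $\bs$,
with a partner of normal velocity $w$, the component $s=\bv\cdot\bs$
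of the tagged velocity becomes $s'=s+2(w-s)/(1+M)$, and the
perpendicular part $\bv_\perp$ is unchanged. The rate of this event is
$\frac12|w-s|\ee^{-w^2/2}\dd w\,\dd\bs$, where $\dd\bs$ is the uniform
probability on the sphere. Let $x=v^2/2$ and $y=v'^2/2$ refer to the
velocities before and after the collision, and put $m=d/2$,
$\beta=(d-2)/4$. Eliminating $w$, we find the rate
$c\,\ee^{-M(y-x)/2}\ee^{-Q}\dd\nu$, where
\begin{equation}
\begin{split}
\dd\nu&=\tfrac12|s'-s|\,\dd s'\,\dd\bs,\\
Q&=\tfrac18\left[(s+s')^2+M^2(s-s')^2\right].
\end{split}
\label{eq:Q}
\end{equation}
If $y>x$, then $|s'|>|s|$, and for each $\bs$ the two signs of $s'$
together carry the weight $|s'|\dd|s'|=\dd y$ under $\nu$. The case
$y<x$ follows from the symmetry of $\dd\bv\,\dd\nu$ under
$s\leftrightarrow s'$. Thus $y$ has density $\min(1,y/x)^{m-1}$ under
$\nu$, and $x$ is by itself a Markov process, with transition rates
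\begin{equation}
W(x,y)=c\,\min(1,y/x)^{m-1}\,\ee^{-M(y-x)/2}\,\Theta(x,y).
\label{eq:W}
\end{equation}
Here $\Theta$ is the $\nu$-average of $\ee^{-Q}$ at given $x$ and $y$.
It is symmetric, so that detailed balance holds for the equilibrium
density $p(x)=M^mx^{m-1}\ee^{-Mx}/\Gamma(m)$.

The function that controls all our estimates is
\begin{equation}
A(x)=\int\dd\bs\,\ee^{-x\widehat\sigma_1^2}
={}_1F_1(\tfrac12,m,-x).
\end{equation}
It is convex and strictly decreasing, with $A(0)=1$, $A'(0)=-1/d$, and
it decays as a constant times $x^{-1/2}$. Let $\theta_-$ and
$\theta_+$ be the smaller and the larger of $1$ and $M^2$. Then $Q$
lies between $\theta_-(s^2+s'^2)/4$ and $\theta_+(s^2+s'^2)/4$, and
also $Q\geq M|s^2-s'^2|/4=M|x-y|/2$. Hence
\begin{subequations}
\begin{gather}
\ee^{-\theta_+(x+y)/2}\leq\Theta\leq\ee^{-M|x-y|/2},
\label{eq:Th1}\\
\Theta\leq A(\theta_-x)\,\ee^{-\theta_-(y-x)/2}\quad(x<y),
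\label{eq:Th2}
\end{gather}
\end{subequations}
and (\ref{eq:Th2}) is an equality when $M=1$. The total rate
$r(x)=\int W\dd y$ does not depend on $M$. Computing it at $M=1$, we
recover the expression used in \cite{VWT1},
\begin{equation}
r=A+\frac xm B,\qquad B(x)=m\int_0^1\xi^{m-1}A(\xi x)\,\dd\xi .
\label{eq:r}
\end{equation}
The power series give $r={}_1F_1(-\frac12,m,-x)$ and $r'=B/d$. We
write
\begin{equation}
\rho(x)=r(x)-1=\frac xd\,h(x),\qquad h(x)=\int_0^1B(\xi x)\,\dd\xi .
\end{equation}
The function $\rho$ is increasing and concave, whence
$\rho(x)\geq\rho(1)\min(x,1)$. Since $A\leq B\leq1$ and $A$ is convex,
the midpoint rule on the two halves of $[0,1]$ gives
\begin{equation}
1\geq h(x)\geq\tfrac12\left[A(x/4)+A(3x/4)\right].
\label{eq:h}
\end{equation}

Let $K$ be the operator on $L^2(\dd x)$ with the symmetric kernel
\begin{equation}
k(x,y)=\sqrt{\frac{p(x)}{p(y)}}\,W(x,y)
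=c\,\ee^{-\beta|\ln(x/y)|}\,\Theta(x,y).
\label{eq:k}
\end{equation}
It is compact. Indeed, by (\ref{eq:Th2}), the part of $k$ with
$\min(x,y)\leq X$ is square integrable, and the rest has norm at most
$4cA(\theta_-X)/\theta_-$, which vanishes as $X\to\infty$. Summing
over the number of collisions, we have
\begin{equation}
\langle z^\cN\rangle=\big(\sqrt p,\ \ee^{t(zK-r)}\sqrt p\,\big).
\label{eq:FK}
\end{equation}
By Weyl's theorem, the essential spectrum of $zK-r$ is $(-\infty,-1]$
for every $z$. If the top of the spectrum exceeds $-1$, it is an
isolated eigenvalue. Because $k>0$, this eigenvalue is simple, hence
analytic in $z$ \cite{Kato}, and its eigenfunction is positive and so
overlaps $\sqrt p$. If the top is $-1$, we use
$\langle z^\cN\rangle\geq P(0,t)=\ee^{-t+o(t)}$. In both cases the
limit (\ref{eq:def}) exists and equals the top of the spectrum. We
also see why (\ref{eq:old}) fails: it comes from perturbing the edge
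of a continuous spectrum as if it were an isolated eigenvalue.

As a function of $z\geq0$, $\mu$ is convex, takes its minimum $-1$ at
$z=0$, and is unbounded. For each $\epsilon>0$ the equation
$\mu=-1+\epsilon$ therefore has a single solution $z(\epsilon)$, which
increases with $\epsilon$. It is the largest $z$ such that
\begin{equation}
zK\leq\rho+\epsilon
\label{eq:BS}
\end{equation}
as quadratic forms (the Birman--Schwinger principle). Our task is to
find $z(\epsilon)$ when $L=\ln(1/\epsilon)$ is large.

We now take $d\geq3$, and set $z_c=\beta/(2cd)=\ee^{-\lambda_c}$.
Applied to the function $\psi(u)/x$, with $u=\ln x$ and $u'=\ln y$,
condition (\ref{eq:BS}) reads
\begin{multline}
\frac z{z_c}\iint G(u-u')\,\Theta\,\psi(u)\psi(u')\,\dd u\,\dd u'\\
\leq\int\left(h+\frac{d\,\epsilon}x\right)\psi^2\,\dd u .
\label{eq:form}
\end{multline}
Here $G(u)=\frac\beta2\ee^{-\beta|u|}$ is a probability density, and
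is the Green function of $1-\beta^{-2}\partial_u^2$. Deep inside the
interval $-L<u<0$, both $\Theta$ and $h+d\epsilon/x$ are close to 1,
which suggests a comparison with a particle in a box of length $L$. We
claim that indeed
\begin{equation}
\frac{z(\epsilon)}{z_c}=1+\frac{\pi^2}{\beta^2L^2}+\cO(L^{-3}).
\label{eq:main}
\end{equation}

To bound $z(\epsilon)$ from above, let $\varphi=\sin(\pi|u|/L)$ on
$[-L,0]$ and $\varphi=0$ elsewhere, and take
$\psi=\ee^{\theta_+x/2}\varphi$. By (\ref{eq:Th1}) and the operator
inequality $G\geq1+\beta^{-2}\partial_u^2$, the double integral in
(\ref{eq:form}) is at least $\frac L2[1-\pi^2/(\beta L)^2]$. The right
hand side is at most
$\int[1+\cO(\ee^u+\ee^{-u-L})]\varphi^2\dd u$. This equals
$\frac L2+\cO(L^{-2})$, because $\varphi\leq(\pi/L)\min(|u|,u+L)$. One
half of (\ref{eq:main}) follows.

For the other half we must prove (\ref{eq:form}) for every $\psi$. The
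difficulty is that $h<1$, which has to be compensated by $\Theta<1$ at
all velocities. At fixed $x$, consider the measure
$(\beta/2x)(x/y)^{1+\beta}\dd\nu$ on collisions. The density of $y$
found above shows that $u'$ has the law $G(u-u')\dd u'$ under this
measure. It is thus a probability, whose average we denote by $\bE$,
and for any $\chi\geq0$
\begin{equation}
\int G(u-u')\,\Theta\,\chi(u')\,\dd u'=\bE\big[\ee^{-Q}\chi(u')\big].
\label{eq:E}
\end{equation}
The key point is that this probability factorizes in suitable angles.
Define $\alpha,\alpha'\in(-\frac\pi2,\frac\pi2)$ by $s=v\sin\alpha$
and $s'=v'\sin\alpha'$, so that
$v\cos\alpha=v'\cos\alpha'=v_\perp$. We have
$\dd\bs\propto\cos^{d-2}\!\alpha\,\dd\alpha$ and
\begin{gather*}
|s'-s|\,\dd s'=v^2\,\frac{\cos\alpha\,|\sin(\alpha'-\alpha)|}
{\cos^3\alpha'}\,\dd\alpha',\\
(x/y)^{1+\beta}=(\cos\alpha'/\cos\alpha)^{m+1}.
\end{gather*}
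Put $\alpha=a-b$ and $\alpha'=a+b$, with $|a|+|b|<\pi/2$, and
\begin{equation}
\tau=\frac{\cos\alpha\cos\alpha'}{\cos^2a}
=1-\frac{\sin^2b}{\cos^2a}\in(0,1].
\end{equation}
For each sign of $b$, our probability is proportional to
\begin{multline}
(\cos\alpha\cos\alpha')^{m-2}\,|\sin2b|\,\dd a\,\dd b\\
=\cos^{d-2}\!a\,\dd a\ \tau^{2\beta-1}\dd\tau .
\label{eq:fact}
\end{multline}
Therefore $a$, $\tau$ and the sign of $ab$ are independent, the two
signs are equally likely, and $\sin a$ has the law of
$\widehat\sigma_1$.

Two bounds follow. Since $\cos\alpha+\cos\alpha'=2\cos a\cos b$,
neither $\cos\alpha$ nor $\cos\alpha'$ exceeds $2\cos a$. Thus
$v'/v=\cos^2\alpha/(\tau\cos^2a)\leq4/\tau$, likewise for $v/v'$, and
\begin{equation}
|u-u'|\leq2\ln(4/\tau).
\label{eq:jump}
\end{equation}
Moreover $Q\geq(s+s')^2/8=x\sin^2a\,\cos^2a/\cos^2\alpha'$, and
$\cos\alpha'\leq\cos a$ when $ab>0$. Hence $Q\geq Q_0$, where
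$Q_0=x\sin^2a$ if $ab>0$ and $Q_0=\frac14x\sin^2a$ otherwise. The
variable $Q_0$ is independent of $\tau$, and
\begin{equation}
\bE\big[\ee^{-Q_0}\big]=\bar A(x)\equiv\tfrac12\left[A(x/4)+A(x)\right].
\end{equation}
By (\ref{eq:h}), $\bar A<h$ for all $x>0$, which is the compensation
we were looking for. It holds with a uniform margin:
\begin{equation}
\sup_{x\geq1}\frac{\bar A}{h}<1,\qquad
\sup_{0<x\leq1}\frac{1-h}{1-\bar A}<1 .
\label{eq:margin}
\end{equation}
Indeed, when $h$ is replaced by its lower bound (\ref{eq:h}), the two
ratios are continuous and less than 1. The first tends to
$3/(2+2/\sqrt3)<1$ at infinity, and the second to $4/5$ at the origin.

We use this margin to build the walls of the box. Fix
$0<\eta\leq\frac12$, let $\epsilon<1$, and let $V=0$ on $[-L,0]$ and
$V=\eta$ elsewhere. The ground state of this square well,
\begin{equation}
-\chi_0''+\beta^2V\chi_0=q^2\chi_0,
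\end{equation}
is $\cos[q(u+L/2)]$ inside and decays exponentially outside. The
matching condition is $\cos(qL/2)=q/(\beta\sqrt\eta)$ with $0<qL<\pi$.
Hence $q=\pi/L+\cO(L^{-2})$, and $|\chi_0'/\chi_0|\leq\beta\sqrt\eta$
everywhere. Set
\begin{equation}
\zeta=1+q^2/\beta^2\leq1+\eta,\qquad\chi=(\zeta-V)\chi_0>0 .
\end{equation}
Since $\chi=\chi_0-\beta^{-2}\chi_0''$, we have
$\bE[\chi(u')]=\chi_0(u)$. By (\ref{eq:jump}), the ratio
$\chi(u')/\chi(u)$ lies between $1/Y$ and $Y$, where
$Y=(1-\eta)^{-1}(4/\tau)^{2\beta\sqrt\eta}$. From (\ref{eq:fact}),
\begin{equation}
\Lambda\equiv\bE[Y]=\frac{4^{2\beta\sqrt\eta}}{(1-\eta)(1-\sqrt\eta)},
\end{equation}
and $\bE[1/Y]\geq1/\Lambda$ by Jensen's inequality. As $Y$ and $Q_0$
are independent,
\begin{subequations}
\begin{align}
\bE\big[\ee^{-Q}\chi(u')\big]&\leq\Lambda\bar A\,\chi(u),
\label{eq:S1}\\
\bE\big[\ee^{-Q}\chi(u')\big]&\leq\chi_0(u)-\frac{1-\bar A}{\Lambda}\,\chi(u),
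\label{eq:S2}
\end{align}
\end{subequations}
where for the second line we wrote $\ee^{-Q}\leq1-(1-\ee^{-Q_0})$.
Now $\Lambda\to1$ as $\eta\to0$. By (\ref{eq:margin}) we may fix
$\eta$, independently of $\epsilon$, so that
$(1+\eta)\Lambda\bar A\leq h$ for $x\geq1$ and
$\Lambda(1-h)\leq1-\bar A$ for $x\leq1$. Then
\begin{equation}
\zeta\,\frac{\bE[\ee^{-Q}\chi(u')]}{\chi(u)}\leq h+\frac{d\,\epsilon}{x}
\label{eq:super}
\end{equation}
for all $x$. For $x>1$ this follows from (\ref{eq:S1}). For
$\epsilon\leq x\leq1$ we have $\zeta\chi_0=\chi$, and (\ref{eq:S2})
bounds the left hand side by $1-(1-\bar A)/\Lambda\leq h$. For
$x<\epsilon$, (\ref{eq:S2}) bounds it by
$\zeta/(\zeta-\eta)\leq2<d\epsilon/x$.

It remains to apply Schur's test, that is, to insert
\[
2\psi(u)\psi(u')\leq\psi(u)^2\frac{\chi(u')}{\chi(u)}
+\psi(u')^2\frac{\chi(u)}{\chi(u')}
\]
in (\ref{eq:form}). By (\ref{eq:E}), (\ref{eq:super}) and the symmetry
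of the kernel, (\ref{eq:form}) holds for all $\psi$ when
$z/z_c=\zeta$. Thus $z(\epsilon)\geq\zeta z_c$, which completes the
proof of (\ref{eq:main}). Letting $\epsilon\to0$ gives (\ref{eq:lc}).
Solving (\ref{eq:main}) for $L$ gives
$L=\pi/(\beta\sqrt{\lambda_c-\lambda})+\cO(1)$, which is
(\ref{eq:ess}). This singularity has the Kosterlitz--Thouless form
familiar from the inverse square potential \cite{KLSS}. Through
(\ref{eq:FK}), we also get the bound
\begin{equation}
P(\cN,t)\leq\ee^{\lambda_c\cN-t}\qquad\text{for all $\cN$ and $t$},
\end{equation}
which contradicts (\ref{eq:old}) already at $\cN=1$.

For hard discs $\beta=0$ and $k=c\,\Theta$, and the dominant part of
the problem has rank one. Let $\bar\theta=(1+M^2)/2$ and
$Q_1=\bar\theta(x+y)/2$. From (\ref{eq:Q}),
$Q-Q_1=\frac14(1-M^2)ss'-\frac12\bar\theta v_\perp^2$, where $|ss'|$
and $v_\perp^2$ are at most $2\sqrt{xy}$. Both $Q$ and $Q_1$ are at
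least $M|x-y|/2$, so that
\begin{equation}
\Theta-\ee^{-Q_1}=\cO\big(\min(1,\sqrt{xy})\,\ee^{-M|x-y|/2}\big).
\label{eq:rank}
\end{equation}
By (\ref{eq:BS}), $1/(cz(\epsilon))$ is the top of the spectrum of
\[
c^{-1}(\rho+\epsilon)^{-1/2}K(\rho+\epsilon)^{-1/2}
=\Phi\,(\Phi,\,\cdot\,)+H ,
\]
where $\Phi=\ee^{-\bar\theta x/2}/\sqrt{\rho+\epsilon}$. Equation
(\ref{eq:rank}) and $\rho\geq\rho(1)\min(x,1)$ show that the kernel of
$H$ is $\cO(\ee^{-M|x-y|/4})$, uniformly in $\epsilon$. Hence $\|H\|$
is bounded. So is $(\Phi,H\Phi)$, because $\int\Phi\,\dd x$ is
bounded, whereas $\|\Phi\|^2\to\infty$. Decompose the space along
$\Phi$ and its orthogonal complement. The top of the spectrum is at
least $\|\Phi\|^2+(\Phi,H\Phi)/\|\Phi\|^2$, and exceeds this value by
at most $\|H\|^2/(\|\Phi\|^2-2\|H\|)$. Therefore
\begin{equation}
\frac1{c\,z(\epsilon)}=\|\Phi\|^2+o(1)=2L+2\ln C_M+o(1),
\label{eq:main2}
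\end{equation}
where, $\gamma_E$ being Euler's constant,
\begin{equation}
C_M=\frac{\ee^{-\gamma_E}}{2\bar\theta}
\exp\int_0^\infty\ee^{-\bar\theta x}
\left(\frac1{2\rho}-\frac1x\right)\dd x .
\label{eq:CM}
\end{equation}
To evaluate $\|\Phi\|^2$ we subtracted the exponential integral
obtained by replacing $\rho$ with $x/2$, and applied dominated
convergence to the difference. This proves (\ref{eq:d2}). Since
$z(\epsilon)\to0$, we have $\mu>-1$ for all $\lambda$, and $\mu$ is
analytic.

We can now describe the large deviation function. In every dimension
$\mu$ is finite and differentiable on the whole real line; at
$\lambda_c$ this follows from (\ref{eq:ess}). Under these two
conditions the G\"artner--Ellis theorem \cite{DZ} gives a large
deviation principle for $\cN/t$, with rate $-\Pi$. For $n>0$,
\begin{equation}
\Pi(n)+1=\inf_{\epsilon>0}\,[\epsilon-n\ln z(\epsilon)].
\end{equation}
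The bracket is at least $-n\ln z(n)$. For $\epsilon\leq n$ this is
clear, and for $\epsilon>n$ it follows from
$z(\epsilon)\leq z(n)\epsilon/n$, a consequence of (\ref{eq:BS}). The
choice $\epsilon=n/|\ln n|^3$ gives a matching upper bound. By
(\ref{eq:main}) and (\ref{eq:main2}), as $n\to0$,
\begin{subequations}
\begin{align}
\Pi(n)&=-1+\lambda_cn-\frac{16\pi^2+o(1)}{(d-2)^2}\,\frac n{\ln^2n},\\
\Pi(n)&=-1+n\ln(2c|\ln n|)+o(n),
\end{align}
\end{subequations}
for $d\geq3$ and $d=2$ respectively. For $d\geq3$ the slope at the
origin is finite, which is never the case for a Poisson law. Table
\ref{tab:1} compares these results with those of \cite{VWT1,VWT2}.

\begin{table}
\caption{\label{tab:1} Leading behavior for identical particles
($M=1$), at small $z=\ee^{-\lambda}$, small $n$ and large $t$
respectively. The first row is the Poisson law (\ref{eq:old}).}
\begin{ruledtabular}
\begin{tabular}{lccc}
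 & $\mu+1$ & $\Pi+1$ & $P(\cN,t)/P(0,t)$\\
\hline
Poisson & $z$ & $n|\ln n|$ & $t^\cN/\cN!$\\
$d=2$ & $C_1\ee^{-1/(2z)}$ & $n\ln|\ln n|$ & $(\cN+1)(2\ln t)^\cN$\\
$d=3$ & $0$ for $z\leq\frac1{24}$ & $n\ln24$ & $(6\ln t)^\cN/\cN!$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Our second question, where $\cN$ is fixed, requires a finer
computation. A trajectory consists of $\cN+1$ flights, labeled by
$x_i$ and by durations $t_i$ that add up to $t$. Its contribution to
$\ee^tP(\cN,t)$ is
\[
p(x_0)\prod_{i=1}^{\cN}W(x_{i-1},x_i)\prod_{i=0}^{\cN}\ee^{-t_i\rho(x_i)}.
\]
We single out the longest flight, and reverse the collisions that
precede it by detailed balance. A string of $j$ flights attached to
it, each shorter than $t_*$, then has the weight $U_j(x)$ defined by
$U_0=1$ and
\begin{equation}
U_{j+1}(x)=\int W(x,y)\,\gamma(y)\,U_j(y)\,\dd y,
\label{eq:U}
\end{equation}
where $\gamma=(1-\ee^{-t_*\rho})/\rho\leq\min(t_*,1/\rho)$. Let
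$\ell=\ln t_*$ be large. We have $\int_0^1\gamma\,\dd y=\cO(\ell)$,
$\gamma=\cO(1)$ for $y>1$, and $W\leq c\min(1,\ee^{-M(y-x)})$ by
(\ref{eq:Th1}). By induction,
\begin{equation}
U_j(x)=\cO\big(\ell^j(1+x)^j\big).
\label{eq:Ub}
\end{equation}
For $x\leq1$, the ranges $y>1$ and $y<1/t_*$ thus contribute
$\cO(\ell^j)$ to (\ref{eq:U}). In the remaining range
$\gamma=d/y+\cO(1+\ee^{-\rho(1)t_*y}/y)$, and the error term has a
bounded integral. With (\ref{eq:W}) and (\ref{eq:Th1}) we obtain
\begin{multline}
U_{j+1}(x)=cd\int_{1/t_*}^1\min(1,y/x)^{m-1}\\
\times[1+\cO(x+y)]\,U_j(y)\,\frac{\dd y}y+\cO(\ell^j).
\end{multline}
When $d\geq3$ the part $y<x$ is also $\cO(\ell^j)$, while for $d=2$
the factor $\min(1,y/x)^{m-1}$ equals 1. A second induction gives, for
$x\leq1$,
\begin{equation}
U_j(x)=\kappa_j\,\ell_x^{\,j}+\cO(x\ell^j+\ell^{j-1}).
\label{eq:Ua}
\end{equation}
Here $\kappa_j=(cd)^j/j!$ and $\ell_x=\min(\ell,|\ln x|)$ if $d\geq3$,
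whereas $\kappa_j=(2c)^j$ and $\ell_x=\ell$ if $d=2$. Now take
$t_*=\delta t$. For fixed $\theta,\delta>0$,
\begin{multline}
I_j(\theta,\delta)\equiv\int p\,\ee^{-\theta t\rho}\,U_jU_{\cN-j}\,\dd x\\
\sim\kappa_j\kappa_{\cN-j}\left(\frac{Md}{\theta t}\right)^m(\ln t)^\cN .
\label{eq:I}
\end{multline}
Indeed, the range $x>1$ is exponentially small, and in the rest we
rescale $x$ by $1/t$ and use (\ref{eq:Ub}), (\ref{eq:Ua}) and
dominated convergence. Note that the result does not depend on
$\delta$.

Let $\delta<\theta_0=1/(\cN+1)$. The $\cN+1$ events in which all
flights but the $j$th are shorter than $\delta t$ are disjoint, and on
them $(1-\cN\delta)t\leq t_j\leq t$. Outside these events, the longest
flight lasts at least $\theta_0t$, and another one exceeds $\delta t$.
Consequently
\begin{multline}
\sum_jI_j(1,\delta)\leq\ee^tP(\cN,t)\leq\sum_j\big[I_j(1-\cN\delta,\delta)\\
+I_j(\theta_0,1)-I_j(\theta_0,\delta)\big].
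\end{multline}
By (\ref{eq:I}) the last two terms cancel at leading order. Letting
$t\to\infty$ and then $\delta\to0$, and summing
$\kappa_j\kappa_{\cN-j}$ over $0\leq j\leq\cN$, we arrive at
(\ref{eq:fixedN}). Each collision thus brings a factor of order
$\ln t$ and not $t$. The reason is that a collision followed by a
flight of long duration $t'$ must leave the particle with
$x\lesssim1/t'$, which has a probability of order $1/t'$.

We finally come to typical fluctuations, for $M=1$. The equality in
(\ref{eq:Th2}) then gives
$\Gamma(m)\,p(x)W(x,y)=\ee^{-x-y}S(\min(x,y))$, with
$S=x^{m-1}\ee^xA$. For $d=3$ this is the kernel that Wigner and
Wilkins reduced to a differential operator \cite{WW}, and their idea
works in any dimension. Write $f=\sqrt p\,g$ and $g=F-F'$, so that
$\int_x^\infty\ee^{-y}g\,\dd y=\ee^{-x}F$. Then
\[
\Gamma(m)\,(f,Kf)=S(0)F(0)^2+\int_0^\infty S'\ee^{-2x}F^2\,\dd x .
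\]
By (\ref{eq:r}), $R=x^{m-1}r$ obeys $R'=\ee^{-x}S'$ and $R(0)=S(0)$.
An integration by parts turns the right hand side into
$\int R\,\ee^{-x}(F^2-2FF')\dd x$. With brackets denoting the average
over $p$, this means that $(f,(r-K)f)=\langle rF'^2\rangle$, and
\begin{equation}
\mu=\sup_F\frac{(z-1)\langle rg^2\rangle-z\langle rF'^2\rangle}
{\langle g^2\rangle}.
\label{eq:var}
\end{equation}

Around $z=1$ the top eigenvalue is isolated, and perturbation theory
is legitimate \cite{note1}. It gives
$\mu=\omega(z-1)+D(z-1)^2+\dots$, where $D$ is the supremum of
$\langle(r-\omega)g\rangle^2/\langle rF'^2\rangle$. Since
$\langle r\rangle=\omega$, another integration by parts gives
$\langle(r-\omega)g\rangle=\int JF'\dd x$, with
\begin{equation}
J(x)=\int_x^\infty p\,(r-\omega)\,\dd y-p(x)\,[r(x)-\omega].
\end{equation}
By the Cauchy--Schwarz inequality, the supremum is reached exactly
when $F'\propto J/(pr)$. The variance is therefore
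\begin{equation}
\lim_{t\to\infty}\frac{\langle\cN^2\rangle_c}{\omega t}
=1+\frac{2D}\omega=1+\sqrt2\int_0^\infty\frac{J^2}{p\,r}\,\dd x .
\label{eq:fano}
\end{equation}
In three dimensions, for instance,
\begin{align*}
J&=\ee^{-x}\erf\sqrt x+\sqrt2\,\big(\erf\sqrt x-\erf\sqrt{2x}\,\big),\\
p\,r&=\ee^{-x}\big[(x+\tfrac12)\erf\sqrt x+\sqrt{x/\pi}\,\ee^{-x}\big].
\end{align*}

The earlier approximations can be read off from this formula. For a
Maxwellian of temperature $T=1/(1-\theta)$, the variable $w-s$ is
Gaussian with variance $1+T$. Hence
$\langle r\ee^{\theta x}\rangle=T^m\sqrt{1+T}$, and the choice
$F=\ee^{\theta x}/\theta$ gives
$\int J\ee^{\theta x}\dd x=T^m/(\sqrt{1+T}+\sqrt2)$. Expanding in
$\theta$, we see that $1$ and $x-m-\frac14$ are orthogonal for the
weight $pr$, with squared norms $\omega$ and $\omega(4d+3)/8$. Their
integrals against $J$ are $\omega/4$ and $-3\omega/32$. Bessel's
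inequality then yields
\begin{equation}
\lim_{t\to\infty}\frac{\langle\cN^2\rangle_c}{\omega t}
>\frac98+\frac9{64\,(4d+3)} .
\end{equation}
The inequality is strict because $J/(pr)$ vanishes at infinity without
being zero, and so is not a polynomial. The first term is the Gaussian
estimate of \cite{VWT1}, and the sum is the Sonine estimate of
\cite{VWT2}.

It is instructive to end with the limit of high dimension, where the
transition can be seen on a closed formula. Inserting
$F=\ee^{\theta x/2}$ in (\ref{eq:var}), we get, for every $d$,
\begin{equation}
\mu\geq\mu_\infty\equiv\max_{T\geq0}
\left[\frac{4zT}{(1+T)^{3/2}}-\sqrt{1+T}\right],
\label{eq:inf}
\end{equation}
and this bound is the exact limit of $\mu$ as $d\to\infty$
\cite{note2}. For $z>1/8$ the maximum lies at
$1+T=2\sqrt{z^2+3z}-2z$. For $z\leq1/8$ it lies at $T=0$, where
$\mu_\infty=-1$. The tagged particle thus freezes at a finite bias,
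whose value agrees with the limit of $z_c=(d-2)/(8d)$.

In conclusion, the trajectories of a tagged hard sphere that have few
collisions do not obey a Poisson law, even with a renormalized rate.
For $d\geq3$ and any mass ratio, the cumulant generating function
sticks to the edge of the continuous spectrum beyond the critical
point (\ref{eq:lc}), and leaves it through the essential singularity
(\ref{eq:ess}). For hard discs it approaches that edge doubly
exponentially in $\lambda$. In all dimensions, the powers of $t$ in
(\ref{eq:old}) are to be replaced by powers of $\ln t$. The
discrepancy is easy to miss numerically, since the ratio of $\mu$ to
its Poisson expression, plotted in \cite{VWT2}, tends to 1 in either
case. We have not determined the bounded term in (\ref{eq:ess}), and
the fate of the transition at finite density remains open.

\begin{thebibliography}{99}
\bibitem{note1} The operator $K-r$ has a spectral gap and $K$ is
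bounded. In a complex neighborhood of $z=1$, (\ref{eq:FK}) is
therefore $\ee^{\mu t}$ times a nonvanishing analytic function of $z$,
up to a uniformly small relative error. The cumulants of $\cN$ divided
by $t$ thus converge to the derivatives of $\mu$ with respect to
$-\lambda$. Since $K\sqrt p=r\sqrt p$, the second order coefficient is
$D=(f_0,(r-K)^{-1}f_0)$ with $f_0=(r-\omega)\sqrt p$, which is the
supremum given in the text.
\bibitem{note2} For $M=1$ and $d\geq3$, we have
$k=A(\min(x,y))\,\ee^{-|\vartheta(x)-\vartheta(y)|}$ with
$\vartheta(x)=\beta\ln x+x/2$. Since $|A'|\leq1/d$, for $y<x$ we have
$A(y)\leq A(x)+2[\vartheta(x)-\vartheta(y)]/d$. Hence
$\int k(x,y)\vartheta'(y)\dd y\leq2A(x)+2/d$, and Schur's test with
the function $\vartheta'$ gives
$\mu\leq\sup_x[4zx(A+1/d)/(x+m-1)-r]$. Put $x=mT$. As $d\to\infty$,
$\sqrt d\,\widehat\sigma_1$ becomes a standard Gaussian, so that $A$
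and $B$ tend to $(1+T)^{-1/2}$ and $r$ tends to $(1+T)^{1/2}$,
uniformly for bounded $T$. Large values of $T$ do not contribute to
the supremum, because the first term is at most $8z$ and $r$ is
increasing. The upper bound therefore tends to $\mu_\infty$.
\end{thebibliography}

\end{document}
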